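\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of well-posedness and long-time behavior for the
Cahn--Hilliard--Darcy system with mass source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Jiang, Wu and Zheng on the
Cahn--Hilliard--Darcy system with a prescribed mass source: existence of global
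weak and local strong solutions in 2D and 3D, and, in 2D, global strong
solutions, a minimal pullback attractor, and convergence to a steady state with
a rate. Once the pressure is eliminated, the system is a semilinear equation
whose cubic part is controlled by H\"older's inequality with three factors in
$L^6$. A single estimate for the difference of two solutions then gives the 2D
global bound, continuity and compactness of the process, and the convergence
rate in $H^2$.
\medskip

\noindent\textbf{Keywords}: Cahn--Hilliard--Darcy system; mass source; pullback
attractor; convergence to equilibrium.

\noindent\textbf{AMS Subject Classification}: 35K35, 35Q35, 35B40, 35B41.
\end{abstract}

\section{Introduction}

This paper concerns the Cahn--Hilliard--Darcy system
\begin{equation}\label{CHD}
\begin{cases}
\phi_t+\ddiv(\ub\phi)=\Delta\mu+S,\qquad \mu=-\Delta\phi+f'(\phi),
   &\text{in }(\tau,T)\times\Omega,\\
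\ub=-\nabla p+\mu\nabla\phi,\qquad \ddiv\ub=S,&\text{in }(\tau,T)\times\Omega,\\
\partial_\nu\phi=\partial_\nu\mu=\ub\cdot\nu=0,&\text{on }(\tau,T)\times\partial\Omega,\\
\phi(\tau)=\phi_\tau,&\text{in }\Omega,
\end{cases}
\end{equation}
where $f'(s)=s^3-s$ and $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$. In models of
tumor growth, $\phi$ is the tumor fraction, $\mu$ the chemical potential, $\ub$
the cell velocity, $p$ the pressure, and $S=S(t,x)$ a given mass source of zero
spatial mean. As in \cite{JWZ}, the physical constants are set equal to one.

For $S=0$, weak solutions were constructed in \cite{FW}, strong solutions in
\cite{WZ,LTZ}, and convergence to equilibrium was proved in \cite{WW}.
Giorgini \cite{G} later showed that weak solutions are unique in 2D. The case
$S\ne0$ was treated by Jiang, Wu and Zheng \cite{JWZ}. Building on their work,
Sprekels and Wu \cite{SW} obtained $H^2$ stability with respect to an
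additional control term, through a succession of energy and pressure estimates.
A recent study of attractors and convergence for a related convective equation
is \cite{KPSY}.

We prove all four main theorems of \cite{JWZ}, without using any result of
that paper. The simplification comes from three observations.

First, write $\ub=\vb+\wb$, where $\vb$ is solenoidal and $\wb$ is a gradient
determined by $S$. The source then enters the energy balance only through
$((\phi-1)\wb,\nabla\mu)$, and the square root of the energy satisfies a
\emph{linear} differential inequality. This replaces the pressure estimates,
the $H^{-1}$ estimate and the generalized Gronwall lemma of \cite{JWZ}.

Second, the convection by $\vb$ and the term $\Delta\phi^3$ together form one
cubic expression, each summand of which has three factors in $L^6$. Local
strong solutions follow by contraction. In 2D we obtain an estimate for the
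difference of two solutions (Lemma \ref{diff}), which we use three times.
Comparison with the zero solution gives the global $H^2$ bound. Comparison of
two solutions with the same source gives continuity and compactness, so that
neither the theory of closed processes nor the energy method for asymptotic
compactness is needed. Comparison with a steady state gives the rate in $H^2$.

Third, after two explicit terms are added to the energy, \L ojasiewicz's
argument for autonomous gradient flows applies unchanged and yields convergence
and its rate together. No description of the $\omega$-limit set and no
auxiliary decay lemma is required.

Several ingredients are borrowed. The Helmholtz projection was applied to this
system in \cite{LTZ,GGW}, and the Darcy force is written as $-\phi\nabla\mu$ in
\cite{FW}. Our uniqueness proof for weak solutions is modeled on the classical
one for the 2D Navier--Stokes equations. Deducing compactness from the
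smoothing of differences is a standard device; see \cite{MP}. The construction
of the attractor goes back to \cite{CDF}. The use of the
\L ojasiewicz--Simon inequality \cite{S} for asymptotically autonomous problems,
with an energy corrected by the tail of the forcing, is due to \cite{HT,CJ},
and rates of the present form to \cite{BH}.

Section 2 states the results. Section 3 treats existence in 2D and 3D.
Sections 4, 5 and 6 deal with global strong solutions, the attractor and
convergence in 2D. The Appendix recalls the proof of the \L ojasiewicz--Simon
inequality.

\section{Preliminaries and Main Results}

Let $\Omega$ be a bounded domain that is smooth, or a convex polygon or
polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and
norm of $L^2$, $\overline z$ for the mean of $z$, and $\dot L^2$ for the
functions in $L^2$ with zero mean. Let $A$ be the Neumann realization of
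$-\Delta$, and set
\[
\Lambda=(I+A)^{1/2},\qquad V_s=D(\Lambda^s),\qquad \|z\|_s=\|\Lambda^sz\|,
\qquad V_{-1}=V_1' .
\]
Then $V_1=H^1$ and $V_2=H^2_N:=\{z\in H^2:\partial_\nu z=0\}$, with equivalent
norms \cite{Gr}. On smooth domains, $V_3=H^3\cap H^2_N$ and
$V_4=H^4_N:=\{z\in H^4:\partial_\nu z=\partial_\nu\Delta z=0\}$.
We denote by $\Pi_n$ the orthogonal projection onto the span $W_n$ of the first
$n$ eigenfunctions of $A$; this span contains the constants. The letters $C,c$
denote positive constants and $\Q$ an increasing function. They depend only on
$\Omega$ unless stated otherwise.

We use the following standard facts.

\smallskip\noindent(a) One has
$\|z\|_{(1-\alpha)r+\alpha s}\le\|z\|_r^{1-\alpha}\|z\|_s^\alpha$ for
$0\le\alpha\le1$, and $V_s\subset V_r$ compactly for $s>r$. The space $V_2$ is
an algebra, and its elements are multipliers of $H^1$. With $\sigma=d/3$, the
Sobolev and Agmon inequalities give
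\begin{gather}
\|z\|_{L^6}\le C\|z\|_\sigma,\qquad \|\nabla z\|_{L^6}\le C\|z\|_{1+\sigma},
\label{sob}\\
\|z\|_{L^\infty}+\|\nabla z\|_{L^3}\le C\|z\|_1^{1/2}\|z\|_2^{1/2}
\le C\|z\|_1^{3/4}\|z\|_3^{1/4}.\label{agm}
\end{gather}

\noindent(b) The Helmholtz projection $\PP$, that is, the orthogonal projection
of $\mathbf L^2$ onto $(\nabla H^1)^\perp$, is bounded on $\mathbf L^3$. See
\cite{FM} for smooth domains and \cite[Theorem 1.3]{GS} for convex ones.

\smallskip\noindent(c) For a compact interval $I$, let
$X(I)=C(I;V_2)\cap L^2(I;V_4)$, with the larger of the two norms. Given
$g\in L^2(I;L^2)$ and an initial value in $V_2$, the equation
$z_t+\Lambda^4z=g$ has a unique solution in $X(I)$. The function $\|z\|_2^2$
is absolutely continuous, and
\begin{equation}\label{lin}
\frac d{dt}\|z\|_2^2+\|z\|_4^2\le\|g\|^2 .
\end{equation}
This follows by expansion in eigenfunctions.

\begin{definition}
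Let $I=[\tau,T]$ and $S\in L^2(I;\dot L^2)$. A \emph{weak solution} of
\eqref{CHD} is a triple $(\phi,\ub,p)$ with $\phi(\tau)=\phi_\tau$,
\begin{gather*}
\phi\in C_w(I;V_1)\cap L^2(I;V_3),\quad \phi_t\in L^{8/5}(I;V_{-1}),\quad
\mu:=A\phi+f'(\phi)\in L^2(I;V_1),\\
\ub\in L^2(I;\mathbf L^2),\quad p\in L^{8/5}(I;H^1),
\end{gather*}
such that, for a.e.\ $t$ and all $\xi\in V_1$,
\begin{gather}
\langle\phi_t,\xi\rangle=(\phi\ub-\nabla\mu,\nabla\xi)+(S,\xi),\label{w1}\\
\ub=-\nabla p+\mu\nabla\phi,\qquad(\ub,\nabla\xi)=-(S,\xi).\label{w2}
\end{gather}
It is \emph{strong} if moreover $\phi\in X(I)$, $\phi_t\in L^2(I;L^2)$,
$\mu\in C(I;L^2)\cap L^2(I;V_2)$, $\ub\in L^2(I;\mathbf H^1)$ and
$p\in L^2(I;V_2)$. In that case \eqref{CHD} holds almost everywhere.
\end{definition}

Uniqueness is always understood up to adding a function of $t$ to $p$.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$ and $S\in L^2(\tau,T;\dot L^2)$.

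{\rm(i)} For $\phi_\tau\in H^1$ there is a weak solution on $[\tau,T]$.

{\rm(ii)} For $\phi_\tau\in H^2_N$ there is a unique strong solution on
$[\tau,T^*]$, for some $T^*\in(\tau,T)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=2$ and $S\in L^2_{loc}(\mathbb R;\dot L^2)$. For $\phi_\tau\in H^2_N$
the strong solution exists for all $t\ge\tau$. The maps
$U(t,\tau)\phi_\tau=\phi(t)$ form a process on $H^2_N$, that is,
$U(\tau,\tau)$ is the identity and $U(t,s)U(s,\tau)=U(t,\tau)$. They are
Lipschitz on bounded sets, hence closed, and they are compact for
$t\ge\tau+1$. Weak solutions are unique, and are strong on $[t_0,T]$ for every
$t_0\in(\tau,T)$.
\end{theorem}

For $M\ge0$ let $\mathcal H_M=\{\phi\in H^2_N:|\overline\phi|\le M\}$, and let
$\dist$ denote the Hausdorff semidistance in $H^2_N$.

\begin{theorem}\label{T3}
Let $d=2$ and $\|S\|_b^2:=\sup_{t\in\mathbb R}\int_t^{t+1}\|S\|^2ds<\infty$.
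Then $U$ has a minimal pullback attractor in $\mathcal H_M$. That is, there are
nonempty compact sets $\mathcal A(t)\subset\mathcal H_M$, $t\in\mathbb R$, such
that $U(t,\tau)\mathcal A(\tau)=\mathcal A(t)$ and
\[
\lim_{\tau\to-\infty}\dist(U(t,\tau)D,\mathcal A(t))=0
\quad\text{for every bounded }D\subset\mathcal H_M,
\]
and $\mathcal A(t)$ lies in every closed set with this attraction property.
\end{theorem}

\begin{theorem}\label{T4}
Let $d=2$ and $S\in L^2(\tau,\infty;\dot L^2)$, and suppose that for some
$\rho>0$
\begin{equation}\label{decay}
\sup_{t\ge\tau}\,(1+t-\tau)^{1+\rho}\int_t^\infty\|S\|^2ds<\infty .
\end{equation}
For every global weak solution there is $\phi_\infty\in H^2_N$ with
\begin{equation}\label{stat}
-\Delta\phi_\infty+f'(\phi_\infty)=\overline{f'(\phi_\infty)},\qquad
\overline{\phi_\infty}=\overline{\phi_\tau},
\end{equation}
such that
\begin{equation}\label{rate}
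\|\phi(t)-\phi_\infty\|_{H^2}\le C(1+t-\tau)^{-\lambda}\quad(t\ge\tau+1),\qquad
\lambda=\min\Big\{\frac{\theta}{1-2\theta},\frac\rho2\Big\}.
\end{equation}
Here $\theta\in(0,\frac12)$ depends only on $\phi_\infty$, and $C$ depends on
the solution and on $S$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{JWZ} and add to them. The
hypothesis $S\in L^\infty(\tau,T;\dot H^{-1})$ is removed from Theorem
\ref{T1}(ii), and the process is continuous. The rate in \cite{JWZ} is
$t^{-(2-s)\lambda/3}$ in $H^s$ for $-1\le s<2$, which is implied by
\eqref{rate}.

Two details of the wording in \cite{JWZ} cannot be kept literally. On domains
with corners, $H^3$ and $H^4_N$ must be read as $V_3$ and $V_4$ (Remark
\ref{corner}). Also, the constant in the rate cannot depend only on
$\|\phi_\tau\|_{H^1}$, $\int_\tau^\infty\|S\|^2$ and $\Omega$ (Remark
\ref{const}).
\end{remark}

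\section{Well-posedness}

\subsection{Elimination of the pressure}

For $S\in\dot L^2$ put $\wb=-\nabla A^{-1}S$. Then
$(\wb,\nabla\xi)=-(S,\xi)$ for $\xi\in V_1$, and $\|\wb\|_{H^1}\le C\|S\|$.
Let $\phi\in V_3$ and $\mu=A\phi+f'(\phi)$. Since $\PP$ annihilates the
gradients $\nabla(\mu\phi)$ and $f'(\phi)\nabla\phi$, we may define
\[
\vb:=\PP(\mu\nabla\phi)=-\PP(\phi\nabla\mu)=\PP(A\phi\,\nabla\phi)\in\mathbf L^3 .
\]
The relations \eqref{w2} say exactly that $\ub=\vb+\wb$ and
$\nabla p=\mu\nabla\phi-\ub$. Thus \eqref{w1} becomes
\begin{equation}\label{flux}
\langle\phi_t,\xi\rangle=(\Jb,\nabla\xi),\qquad
\Jb:=-\nabla\mu+\phi\vb+(\phi-1)\wb .
\end{equation}
Using \eqref{w2} with the test function $\phi\xi$, we have
$(\phi\ub,\nabla\xi)=-(S\phi+\ub\cdot\nabla\phi,\xi)$. Also
$A(\phi^3)=3\phi^2A\phi-6\phi|\nabla\phi|^2$ and $\Lambda^4=A^2+2A+I$.
Hence \eqref{flux} is equivalent to the following equation in $V_{-1}$:
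\begin{equation}\label{semi}
\phi_t+\Lambda^4\phi=G(\phi,S):=S-L_S\phi+3A\phi+\phi-B(\phi,\phi,\phi),
\end{equation}
where
\[
L_Sz=Sz+\wb\cdot\nabla z,\qquad
B(a,b,c)=\PP(Aa\,\nabla b)\cdot\nabla c+3(Aa)\,bc-6a\,\nabla b\cdot\nabla c .
\]
We use \eqref{flux} for the energy estimate and \eqref{semi} for all estimates
of differences.

\begin{lemma}
Let $\phi,\psi\in V_3$, $\delta=\phi-\psi$ and $S,\tilde S\in\dot L^2$. Then
\begin{equation}\label{key}
\begin{split}
\|G(\phi,S)-G(\psi,\tilde S)\|\le C\Big(&\|\phi\|_{1+\sigma}^2\|\delta\|_{2+\sigma}
+\|\psi\|_{2+\sigma}\big(\|\phi\|_{1+\sigma}+\|\psi\|_{1+\sigma}\big)\|\delta\|_{1+\sigma}\\
&+(1+\|S\|)\|\delta\|_2+(1+\|\psi\|_2)\|S-\tilde S\|\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By (b),
$\|\PP(Aa\,\nabla b)\cdot\nabla c\|\le
C\|Aa\|_{L^6}\|\nabla b\|_{L^6}\|\nabla c\|_{L^6}$.
The other two terms of $B$ are also products of three factors in $L^6$.
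So \eqref{sob} gives
\[
\|B(a,b,c)\|\le C\|a\|_{2+\sigma}\|b\|_{1+\sigma}\|c\|_{1+\sigma}.
\]
Moreover
$\|L_Sz\|\le\|S\|\|z\|_{L^\infty}+\|\wb\|_{L^6}\|\nabla z\|_{L^3}\le C\|S\|\|z\|_2$.
Apply these bounds to
$B(\phi,\phi,\phi)-B(\psi,\psi,\psi)=B(\delta,\phi,\phi)+B(\psi,\delta,\phi)+B(\psi,\psi,\delta)$
and $L_S\phi-L_{\tilde S}\psi=L_S\delta+L_{S-\tilde S}\psi$.
\end{proof}

\subsection{Global weak solutions}

We normalize the energy as
\[
E(\phi)=1+\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac14(\phi^2-1)^2\Big)dx,
\]
so that $E\ge1$ and
$c(\|\phi\|_1^2+\|\phi\|_{L^4}^4)\le E(\phi)\le\Q(\|\phi\|_1)$.
The Galerkin approximation $\phi_n(t)\in W_n$ is defined by
$\phi_n(\tau)=\Pi_n\phi_\tau$ and by \eqref{flux} for $\xi\in W_n$, with $\mu$
and $\vb$ replaced by
\[
\mu_n=A\phi_n+\Pi_nf'(\phi_n),\qquad \vb_n=-\PP(\phi_n\nabla\mu_n).
\]
This is a polynomial system of ordinary differential equations with
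coefficients in $L^2(\tau,T)$, so it has a local solution.

\begin{lemma}\label{energy}
Let $\phi$ be a strong solution or a Galerkin approximation on $I=[\tau,T]$,
and let $R=\|\phi(\tau)\|_1+\|S\|_{L^2(I;L^2)}$. Then $\overline\phi$ is
constant and, with $C$ and $\Q$ independent of $I$ and $n$,
\begin{gather}
\frac d{dt}E(\phi)+\frac12\|\nabla\mu\|^2+\|\vb\|^2\le C\|S\|^2E(\phi)^{1/2},
\label{en}\\
\sup_I\|\phi\|_1^2+\int_I\big(\|\nabla\mu\|^2+\|\vb\|^2\big)dt\le\Q(R),\qquad
\|\phi\|_3+\|\mu\|_1\le\Q(R)(1+\|\nabla\mu\|),\label{bd}\\
\|\phi_t\|_{-1}\le\|\nabla\mu\|+C(1+\|\phi\|_{L^\infty})(\|\vb\|+\|S\|).
\label{dt}
\end{gather}
\end{lemma}

\begin{proof}
Taking $\xi=1$ in \eqref{flux} shows that $\overline\phi$ is constant, and
$\|\phi_t\|_{-1}\le\|\Jb\|$ gives \eqref{dt}. Now take $\xi=\mu$. Since
$(\phi\vb,\nabla\mu)=(\vb,\PP(\phi\nabla\mu))=-\|\vb\|^2$, we get
\[
\frac d{dt}E+\|\nabla\mu\|^2+\|\vb\|^2=((\phi-1)\wb,\nabla\mu)
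\le\|\phi-1\|_{L^4}\|\wb\|_{L^4}\|\nabla\mu\|\le CE^{1/4}\|S\|\|\nabla\mu\| .
\]
This proves \eqref{en}. In particular $(E^{1/2})'\le C\|S\|^2$. Integrating
this inequality and then \eqref{en} gives the first bound in \eqref{bd}.
Finally, $|\overline\mu|=|\overline{f'(\phi)}|\le\Q(R)$, and
\[
\|\nabla A\phi\|\le\|\nabla\mu\|+\|\nabla f'(\phi)\|
\le\|\nabla\mu\|+C(1+\|\phi\|_{L^6}^2)\|\nabla\phi\|_{L^6}
\le\|\nabla\mu\|+\Q(R)\|\phi\|_3^{1/2}.
\]
As $\|\phi\|_3\le C(\|\nabla A\phi\|+\|\phi\|_1)$, the second bound follows by
the Young and Poincar\'e inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By \eqref{bd}, $\phi_n$ exists on $I=[\tau,T]$ and is bounded in
$L^\infty(I;V_1)\cap L^2(I;V_3)$, while $\mu_n$ is bounded in $L^2(I;V_1)$ and
$\vb_n$ in $L^2(I;\mathbf L^2)$. By \eqref{agm}, $\phi_n$ is bounded in
$L^8(I;L^\infty)$, so by \eqref{dt} $\partial_t\phi_n$ is bounded in
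$L^{8/5}(I;V_{-1})$. Pass to a subsequence along which $\phi_n$,
$\partial_t\phi_n$, $\mu_n$, $\vb_n$ converge weakly (or weakly-$*$) in these
spaces to $\phi$, $\phi_t$, $\mu$, $\vb$. By the Aubin--Lions--Simon lemma
\cite{Si}, $\phi_n\to\phi$ strongly in $L^2(I;V_2)\cap C(I;L^2)$, hence in
$L^2(I;L^\infty)$.

It follows that $f'(\phi_n)\to f'(\phi)$ in $L^2(I;L^2)$, and that
$\phi_n\nabla\mu_n$, $\phi_n\vb_n$, $\phi_n\wb$ converge weakly in
$L^1(I;\mathbf L^2)$ to $\phi\nabla\mu$, $\phi\vb$, $\phi\wb$. Thus
$\mu=A\phi+f'(\phi)$, $\vb=-\PP(\phi\nabla\mu)$, and \eqref{flux} holds. Also
$\phi(\tau)=\phi_\tau$, and
$\phi\in L^\infty(I;V_1)\cap C(I;L^2)\subset C_w(I;V_1)$.
Set $\ub=\vb+\wb$, and define $p$ by $\nabla p=\mu\nabla\phi-\ub$,
$\overline p=0$. Then $p\in L^{8/5}(I;H^1)$, because
$\|\mu\nabla\phi\|\le\|\mu\|_{L^6}\|\nabla\phi\|_{L^3}$ and
$\nabla\phi\in L^8(I;\mathbf L^3)$ by \eqref{agm}.
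\end{proof}

\subsection{Local strong solutions}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $I=[\tau,T^*]$ with $|I|\le1$, and write $X=X(I)$. From
$\|z\|_3^2\le\|z\|_2\|z\|_4$ we get $\|z\|_{L^2(I;V_3)}\le|I|^{1/4}\|z\|_X$.
Since $\sigma\le1$, \eqref{key} shows that for $\|\phi\|_X,\|\psi\|_X\le R$,
\begin{equation}\label{contr}
\|G(\phi,S)-G(\psi,S)\|_{L^2(I;L^2)}\le
C\big((1+R^2)|I|^{1/4}+\|S\|_{L^2(I;L^2)}\big)\|\phi-\psi\|_X .
\end{equation}
Take $R\ge2(\|\phi_\tau\|_2+\|S\|_{L^2(\tau,T;L^2)})$, and $I$ so short that
the factor in front of $\|\phi-\psi\|_X$ is at most $\frac12$. Send $\phi$ to
the solution of $z_t+\Lambda^4z=G(\phi,S)$, $z(\tau)=\phi_\tau$. By
\eqref{lin}, \eqref{contr} and $G(0,S)=S$, this map is a contraction of the
ball $\|\phi\|_X\le R$ into itself. Its fixed point solves \eqref{semi}, and
$\phi_t\in L^2(I;L^2)$.

By (a), $\mu\in C(I;L^2)\cap L^2(I;V_2)$ and
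$\mu\nabla\phi\in L^2(I;\mathbf H^1)$. Therefore \eqref{w2} is solved by
\[
p=A^{-1}(S+\mu A\phi-\nabla\mu\cdot\nabla\phi)\in L^2(I;V_2),\qquad
\ub=-\nabla p+\mu\nabla\phi\in L^2(I;\mathbf H^1),
\]
and the solution is strong. Any two strong solutions lie in a common ball of
$X$. If they have the same initial value, they coincide by \eqref{lin} and
\eqref{contr}, applied on successive short intervals.
\end{proof}

Since the integral of $\|S\|^2$ is absolutely continuous, the existence time
just found is uniform for initial times in a compact interval and initial data
in a bounded subset of $V_2$. Thus a strong solution can be continued as long
as $\|\phi\|_2$ stays bounded.

\section{Global Strong Solutions in 2D}

From now on $d=2$, so that $\sigma=\frac23$.

\subsection{The difference of two strong solutions}

\begin{lemma}\label{diff}
Let $\phi,\psi$ be strong solutions on $I=[t_0,t_1]$ with sources
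$S,\tilde S$. Put $\delta=\phi-\psi$ and
\[
h=1+\|S\|^2+\|\phi\|_1^4\|\phi\|_3^2+\|\psi\|_3^2\big(\|\phi\|_2^2+\|\psi\|_2^2\big),
\qquad k=(1+\|\psi\|_2^2)\|S-\tilde S\|^2 .
\]
Then
\begin{align}
\sup_I\|\delta\|_2^2&\le Ce^{C\int_Ih}\Big(\|\delta(t_0)\|_2^2+\int_Ik\,dt\Big),
\label{lip}\\
\|\delta(t_1)\|_2^2&\le Ce^{C\int_Ih}\int_I\big(\|\delta\|_{-1}^2+k\big)dt
\qquad\text{if }t_1=t_0+1.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
Insert \eqref{key} into \eqref{lin}. The square of the first term of
\eqref{key} is bounded by
\[
C\|\phi\|_{5/3}^4\|\delta\|_2^{4/3}\|\delta\|_4^{2/3}
\le\tfrac12\|\delta\|_4^2+C\|\phi\|_{5/3}^6\|\delta\|_2^2,
\qquad\text{and}\quad \|\phi\|_{5/3}^6\le\|\phi\|_1^4\|\phi\|_3^2 .
\]
The squares of the other terms are bounded by $C(h\|\delta\|_2^2+k)$. Hence
\begin{equation}\label{ode}
\frac d{dt}\|\delta\|_2^2+\frac12\|\delta\|_4^2\le Ch\|\delta\|_2^2+Ck,
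\end{equation}
and \eqref{lip} follows from Gronwall's lemma. Now let $r=t-t_0\in[0,1]$.
By interpolation and Young's inequality,
\[
3r^2\|\delta\|_2^2\le3\big(r^3\|\delta\|_4^2\big)^{3/5}\big(\|\delta\|_{-1}^2\big)^{2/5}
\le\tfrac12r^3\|\delta\|_4^2+C\|\delta\|_{-1}^2 .
\]
So by \eqref{ode} the function $y=r^3\|\delta\|_2^2$ satisfies
$y'\le Chy+C(\|\delta\|_{-1}^2+k)$. Since $y(t_0)=0$, Gronwall's lemma gives
\eqref{smooth}.
\end{proof}

\subsection{Existence and the associated process}

Apply Lemma \ref{diff} with $\psi=0$ and $\tilde S=0$. Then $\int_Ih$ is
controlled by the energy bounds \eqref{bd} alone, and we obtain
\begin{align}
\sup_I\|\phi\|_2&\le\Q\big(\|\phi(t_0)\|_2+\|S\|_{L^2(I;L^2)}+|I|\big),\label{H2}\\
\|\phi(t_0+1)\|_2&\le\Q\big(\|\phi(t_0)\|_1+\|S\|_{L^2(t_0,t_0+1;L^2)}\big).
\label{reg}
\end{align}
By \eqref{H2}, strong solutions are global. By uniqueness, they define a
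process $U$.

Next consider solutions with the same source and with initial data in a
bounded subset of $V_2$, on a fixed interval $I=[\tau,t]$. By \eqref{H2} and
\eqref{bd}, $\int_Ih$ is bounded uniformly over all pairs of them, and $k=0$.
So \eqref{lip} shows that $U(t,\tau)$ is Lipschitz on bounded sets. By
\eqref{dt}, these solutions are bounded in $C(I;V_2)\cap H^1(I;V_{-1})$.
By the Arzel\`a--Ascoli theorem, every sequence of them has a subsequence that
is Cauchy in $C(I;V_{-1})$. If $t\ge\tau+1$, then \eqref{smooth} on $[t-1,t]$
shows that its values at time $t$ are Cauchy in $V_2$. Thus $U(t,\tau)$ is
compact.

\subsection{Uniqueness and regularity of weak solutions}

Let $\phi,\psi$ be weak solutions on $I=[\tau,T]$ with the same data. Here
constants may depend on their norms in $L^\infty(I;V_1)$. Put
$\delta=\phi-\psi$, $g=G(\phi,S)-G(\psi,S)$, and
\[
a=\|\delta\|_1,\qquad b=\|\delta\|_3,\qquad
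m=1+\|S\|+\|\phi\|_3+\|\psi\|_3\in L^2(I).
\]
Interpolating each norm in \eqref{key} between $V_1$ and $V_3$, we find
\[
\|g\|\le C\big(m^{2/3}a^{1/6}b^{5/6}+m^{7/6}a^{2/3}b^{1/3}+m\,a^{1/2}b^{1/2}\big)
\le Cm^{3/2}\in L^1(I).
\]
Since $\|\delta\|_2\le a^{1/2}b^{1/2}$, Young's inequality gives
\[
\|g\|\|\delta\|_2\le C\big((ma)^{2/3}b^{4/3}+(ma)^{7/6}b^{5/6}+(ma)b\big)
\le b^2+Cm^2a^2 .
\]
Test $\delta_t+\Lambda^4\delta=g$ with $\Lambda^2\Pi_n\delta$, integrate in
time, and let $n\to\infty$. This yields
\[
a(t)^2+2\int_\tau^tb^2ds\le2\int_\tau^t\|g\|\|\delta\|_2\,ds
\le2\int_\tau^tb^2ds+C\int_\tau^tm^2a^2ds ,
\]
so $a\equiv0$ by Gronwall's lemma.

A weak solution satisfies $\phi(t_0)\in V_2$ for almost every $t_0$. By
uniqueness, it agrees on $[t_0,T]$ with the strong solution starting from
$\phi(t_0)$. This completes the proof of Theorem \ref{T2}. \qed

\begin{remark}\label{corner}
Suppose that $\Omega$ has a corner of angle $\omega\in(\frac\pi2,\pi)$. In
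polar coordinates there, let
$\eta=\chi(r)r^{\pi/\omega}\cos(\pi\vartheta/\omega)$, where $\chi$ is a cutoff
equal to $1$ near $r=0$. Then $\eta\in V_4\setminus H^3$. Put
$\phi=\varepsilon(t-\tau)\eta$. For small $\varepsilon$, the map
$S\mapsto S-L_S\phi(t)$ is invertible on $\dot L^2$, so $\phi$ solves
\eqref{semi} for a suitable $S\in C([\tau,T];\dot L^2)$. By uniqueness, no
solution with this source and $\phi_\tau=0$ belongs to $L^2(\tau,T;H^3)$.
\end{remark}

\section{Pullback Attractor in 2D}

\subsection{An absorbing ball}

The set $\mathcal H_M$ is closed and is preserved by $U$. For
$|\overline\phi|\le M$ and $s\in\mathbb R$ we have
$(s^3-s)(s-\overline\phi)\ge\frac12(s^2-1)^2-C_M$. Hence, by Poincar\'e's
inequality,
\[
2E(\phi)-C_M\le(\mu,\phi-\overline\phi)=(\mu-\overline\mu,\phi-\overline\phi)
\le C\|\nabla\mu\|\|\nabla\phi\|\le C\|\nabla\mu\|^2+E(\phi).
\]
Thus $E\le C\|\nabla\mu\|^2+C_M$. Insert this into \eqref{en} and divide by
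$2E^{1/2}\ge2$. For $y=E^{1/2}$ we obtain $y'+cy\le C_M+C\|S\|^2$, and so
\[
y(t)\le y(\tau)e^{-c(t-\tau)}+C_M+C\|S\|_b^2 .
\]
Together with \eqref{reg}, this gives a bounded set $D_0\subset\mathcal H_M$
with the following property. For each bounded $D\subset\mathcal H_M$ there is
$\ell_D\ge1$ such that
\begin{equation}\label{abs}
U(t,\tau)D\subset D_0\qquad\text{whenever }t-\tau\ge\ell_D .
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

For $s\le t-1$, let $K(t,s)$ be the closure of $U(t,s)D_0$. It is compact by
Theorem \ref{T2}. Put $\ell=\ell_{D_0}$. By \eqref{abs},
$K(t,s')\subset K(t,s)$ whenever $s'\le s-\ell$. Hence the sets
$K_n(t)=K(t,-n\ell)$, defined for all large $n$, decrease. Their intersection
$\mathcal A(t)$ is nonempty and compact, and
$\dist(K_n(t),\mathcal A(t))\to0$.

If $D$ is bounded, then $U(t,\tau)D\subset K_n(t)$ for
$\tau\le-n\ell-\ell_D$. This proves attraction. A continuous map commutes with
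decreasing intersections of compact sets, and $U(t,\tau)K_n(\tau)=K_n(t)$ for
large $n$. This proves invariance. Finally, if a closed set $F$ attracts $D_0$
at time $t$, then
$\dist(\mathcal A(t),F)\le\dist(U(t,-n\ell)D_0,F)\to0$, so
$\mathcal A(t)\subset F$. \qed

\section{Convergence to Steady States in 2D}

We prove Theorem \ref{T4}. After a translation in time, $\tau=0$. Constants
may now depend on the solution and on $S$.

\subsection{A limit point}

By Theorem \ref{T2}, $\phi$ is a strong solution for $t\ge1$. By \eqref{bd} and
\eqref{reg}, it is bounded in $V_2$ on $[1,\infty)$, and
$\int_1^\infty\|\nabla\mu\|^2dt<\infty$. Choose $t_n\to\infty$ such that
$\|\nabla\mu(t_n)\|\to0$ and $\phi(t_n)$ converges weakly in $V_2$, hence
strongly in $V_1$, to some $\phi_\infty$. Then $\phi_\infty$ satisfies
\eqref{stat}, and $E(\phi(t_n))\to E_\infty:=E(\phi_\infty)$.

The \L ojasiewicz--Simon inequality (Lemma \ref{LS}) gives
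$\theta\in(0,\frac12)$, depending only on $\phi_\infty$, such that
\begin{equation}\label{ls}
|E(\phi(t))-E_\infty|^{1-\theta}\le C\|\nabla\mu(t)\|
\end{equation}
whenever $\phi(t)$ is close enough to $\phi_\infty$ in $V_1$. Since
$\|z\|_1\le\|z\|_{-1}^{1/3}\|z\|_2^{2/3}$, there is $r>0$ such that \eqref{ls}
holds for a.e.\ $t$ in the set
\[
\mathcal T=\{t\ge1:\ \|\phi(t)-\phi_\infty\|_{-1}\le r\}.
\]

\subsection{Convergence of the trajectory and its rate}

The right-hand side of \eqref{en} is at most $C_1\|S\|^2$ for some $C_1$. For
$t\ge1$ define $H$ and $Y>0$ by
\begin{align*}
H(t)&=E(\phi(t))-E_\infty+(C_1+1)\int_t^\infty\|S\|^2ds+t^{-1-\rho},\\
Y(t)^2&=\|\nabla\mu\|^2+\|\vb\|^2+\|S\|^2+t^{-2-\rho}.
\end{align*}
Then \eqref{en} and \eqref{dt} give
\begin{equation}\label{HY}
H'\le-\tfrac12Y^2,\qquad\|\phi_t\|_{-1}\le CY .
\end{equation}
As $H(t_n)\to0$, the function $H$ is positive and decreases to $0$.

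Let $\zeta=\min\{\theta,\frac{\rho}{2(1+\rho)}\}$. Then
$(1+\rho)(1-\zeta)\ge1+\frac\rho2$ and $\frac{\zeta}{1-2\zeta}=\lambda$. By
\eqref{decay}, \eqref{ls} and the boundedness of $E(\phi(t))$,
\[
H^{1-\zeta}\le C|E(\phi)-E_\infty|^{1-\theta}+Ct^{-1-\rho/2}\le CY
\qquad\text{a.e.\ in }\mathcal T .
\]
Combined with \eqref{HY}, this yields
\begin{equation}\label{two}
\|\phi_t\|_{-1}\le-C_2(H^\zeta)',\qquad (H^{2\zeta-1})'\ge c
\qquad\text{a.e.\ in }\mathcal T .
\end{equation}

Fix $n$ such that $\|\phi(t_n)-\phi_\infty\|_{-1}+C_2H(t_n)^\zeta<r$. If
$\|\phi(t)-\phi_\infty\|_{-1}$ reached the value $r$ after time $t_n$, then
integrating the first inequality in \eqref{two} up to the first such time would
give a contradiction. So $[t_n,\infty)\subset\mathcal T$. The second inequality
now gives $H(t)\le C(t-t_n)^{-1/(1-2\zeta)}$. Integrate the first from $t$ to
$t_j$ and let $j\to\infty$. We obtain
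\[
\|\phi(t)-\phi_\infty\|_{-1}\le C_2H(t)^\zeta\le Ct^{-\lambda}
\qquad(t\ge t_n+1).
\]

Finally, $\phi_\infty\in V_4$ by \eqref{stat}, so $\phi_\infty$ is a stationary
strong solution with zero source. Apply \eqref{smooth} on $[t,t+1]$ with
$\psi=\phi_\infty$ and $\tilde S=0$. The integral of $h$ is bounded uniformly
in $t$ by \eqref{bd}, and $2\lambda\le\rho$. Therefore
\[
\|\phi(t+1)-\phi_\infty\|_2^2\le C\int_t^{t+1}
\big(\|\phi-\phi_\infty\|_{-1}^2+\|S\|^2\big)ds\le Ct^{-2\lambda}
\qquad(t\ge t_n+1).
\]
Since $\phi$ is bounded in $V_2$ on $[1,\infty)$, this proves \eqref{rate}.
\qed

\begin{remark}\label{const}
Take $\tau=0$, $\phi_\tau=0$, and a source $S\ne0$ supported in $0<t<1$. Let
$\phi$ be the solution, extended by zero for $t<0$. The delayed source
$S(t-n)$ has the same $L^2$ norm, and its solution $\phi(t-n)$ has the same
limit. A decay estimate with a constant independent of $n$ would give
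$\phi(t)=\phi_\infty$ for all $t\ge0$. Then $\phi=0$, and so $S=0$, a
contradiction. Hence the constant must depend on more than
$\|\phi_\tau\|_{H^1}$, $\int_\tau^\infty\|S\|^2$ and $\Omega$. In the proof in
\cite{JWZ}, as in ours, it depends on the time at which the trajectory enters
the region where \eqref{ls} holds.
\end{remark}

\section{Appendix}

The next lemma is well known, and is quoted without proof in \cite{JWZ}. For
completeness we recall Simon's reduction \cite{S} (see also \cite{J,HJ}) to the
following theorem of \L ojasiewicz \cite{L}. If $\Gamma$ is real analytic near
$0\in\mathbb R^N$ and $\Gamma(0)=0$, then
$|\Gamma|^{1-\theta}\le C|\nabla\Gamma|$ near $0$ for some
$\theta\in(0,\frac12)$.

\begin{lemma}\label{LS}
Let $\phi_\infty\in V_2$ solve \eqref{stat}. There are $\theta\in(0,\frac12)$
and $\beta,C>0$ such that
\[
|E(\phi)-E(\phi_\infty)|^{1-\theta}\le C\|\nabla(A\phi+f'(\phi))\|
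\]
for all $\phi\in V_3$ with $\overline\phi=\overline{\phi_\infty}$ and
$\|\phi-\phi_\infty\|_1\le\beta$.
\end{lemma}

\begin{proof}
Give $Z=V_1\cap\dot L^2$ the inner product $(\nabla\cdot,\nabla\cdot)$, with
norm $|\cdot|$. The function $e(z)=E(\phi_\infty+z)-E(\phi_\infty)$ is a
continuous polynomial on $Z$. Its gradient $e'\colon Z\to Z$ vanishes at $0$,
and $e''(0)$ is the identity plus a compact self-adjoint operator. Let $\Pi$
be the orthogonal projection onto the finite-dimensional kernel $N$ of
$e''(0)$. Then $e''(0)+\Pi$ is invertible, so $e'+\Pi$ has an analytic local
inverse $\Psi$ with $\Psi(0)=0$.

For small $z$ put $z^*=\Psi(\Pi z)$. Since $z=\Psi(\Pi z+e'(z))$, we have
$|z-z^*|\le C|e'(z)|$. Hence $|e'|\le C|e'(z)|$ on the segment $[z,z^*]$, and
$|e(z)-e(z^*)|\le C|e'(z)|^2$. \L ojasiewicz's theorem for
$\Gamma=e\circ\Psi|_N$ gives
\[
|e(z^*)|^{1-\theta}\le C|\nabla\Gamma(\Pi z)|\le C|e'(z^*)|\le C|e'(z)| ,
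\]
which is trivial if $N=\{0\}$. As $2(1-\theta)>1$, it follows that
$|e(z)|^{1-\theta}\le C|e'(z)|$. Finally, for $z=\phi-\phi_\infty$ and
$\mu=A\phi+f'(\phi)$, Poincar\'e's inequality gives
$|e'(z)|=\sup_{\xi\in Z,\,|\xi|=1}(\mu-\overline\mu,\xi)\le C\|\nabla\mu\|$.
\end{proof}

\end{document}
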